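\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Probability of a Wrong Herd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mossel, Mueller-Frank, Sly and Tamuz showed that an infinite herd of Bayesian
agents with unbounded signals is never wrong, however the agents communicate.
We determine how often a herd can be wrong when the group is finite and some of
its members dissent. Our bound is explicit, holds in every social learning
equilibrium, and is asymptotically attained. It gives the worst-case rate of
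learning under common knowledge of actions, which had been left open. For agents
who know their predecessors' actions, and possibly more, it also yields the
worst-case speed of learning, and a necessary and sufficient condition for the
expected number of mistakes to be finite in every equilibrium.

\medskip
\noindent{\bf Keywords}: Herding; Information Aggregation; Speed of Learning.
\end{abstract}

\section{Introduction}

When nearly all the members of a large group make the same choice, an observer
would like to know how likely that choice is to be correct. Usually she does not
know who spoke to whom, or what was said, so she needs an answer that does not
depend on these details.

\citet{mmst}, henceforth MMST, introduced \emph{social learning equilibria}
(SLEs) for questions of this kind. In an SLE each agent best responds to her
private signal and to some arbitrary additional information. The main result of
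MMST, their Theorem~2, concerns a binary state and infinitely many agents with
conditionally i.i.d.\ unbounded signals. It states that if the agents' actions
converge in probability to a common action, then this action is almost surely
correct.

That theorem needs an infinite group and vanishing dissent, and it gives no
estimate when either assumption fails. We remove both assumptions. Let
$W(n,\delta)$ be the highest probability that the majority is wrong, over all
SLEs with $n$ agents in which the expected share of the minority is at most
$\delta$. We compute $W$ asymptotically.

\paragraph{A motivating example.}
Suppose that the two states are equally likely, and that the belief induced by a
private signal is uniform on $[0,1]$. A committee of $n$ agents deliberates, by
some procedure that always ends in unanimity. If the agents pooled their signals,
they would err with a probability that is exponentially small in $n$. If all we
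know is that they agree, earlier results say only that this probability tends to
zero. We show that in the worst case it is
\[
  W(n,0)\sim \frac{2\log n}{n}.
\]
With dissent, the worst case is of order $(\log n)/n+\sqrt\delta$.

Suppose instead that the signals are Gaussian, with unit variance and with means
that differ by $m$ across the states. Then
\[
  W(n,0)\sim \exp\Big(-m\sqrt{2\log n}-m^2/2\Big),
\]
which tends to zero more slowly than any power of $n$. With these signals
unanimity is a weak guarantee, even in very large groups.

\paragraph{Herding and information aggregation.}
Theorem~\ref{thm:bound} bounds the probability of any event on which most agents
are wrong. It holds for every $n$ and every SLE, and the theorem of MMST is a
limiting case. Our main result, Theorem~\ref{thm:main}, shows that the bound is
tight for every unbounded signal distribution that never reveals the state: it
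is attained up to factors of $1+o(1)$ in the probability and in the group size.
Under a mild condition on the tails, it is asymptotically equal to $W$.

\paragraph{The speed of learning.}
We then drop all assumptions on agreement, and assume only that the agents are
ordered and know their predecessors' actions. Theorem~\ref{thm:speed} shows that,
under the same tail condition, the worst-case error of the $n$th agent is
asymptotically $W(n,0)$. Theorem~\ref{thm:efficiency} characterizes the unbounded
signal distributions for which every such SLE has a finite expected number of
mistakes.

\paragraph{Concentration of Dependence.}
MMST argue that a herd is nearly independent of most private signals, so that
some agent with a strong signal would leave it. We follow this idea. However,
they measure independence up to an additive error of order $n^{-1/2}$, while the
probabilities that matter in our first example are of order $(\log n/n)^2$. We
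use entropy instead. A wrong herd must avoid agents with strong correct signals.
Doing so has an entropy cost, and an event of probability $\alpha$ can afford a
total cost of only $\log(1/\alpha)$. Our construction shows that asymptotically
there is no other constraint.

\subsection*{Extensions}

Theorem~\ref{thm:bound} extends to signals that are not identically distributed.
For infinite groups we also find the exact tradeoff between error and dissent,
for any finite sets of states and actions and for bounded as well as unbounded
signals.

\subsection*{Related literature}

Wrong herds were first studied by \citet{banerjee} and \citet{bhw}. \citet{ss}
showed that unbounded signals rule them out in the sequential model.

Besides MMST, the closest paper is \citet{mst}. They show that agreement on
\emph{beliefs} leads to an exponentially small error; see also \citet{ks} on
agreement on beliefs. For common knowledge of \emph{actions} they show that with
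unbounded signals the error tends to zero, and they pose the rate as an open
question (their \S1.4). Proposition~\ref{prop:csle} answers this question. They
ask the same of a particular dynamic on networks, whose exact rate we do not
determine. The finite-group result of MMST, their Proposition~5, bounds the
probability of disagreement rather than that of error.

In the classical sequential model, \citet{hmt} study how fast the public belief
converges, and \citet{rv} characterize when the expected number of mistakes is
finite; see also \citet{bhj}. Theorems~\ref{thm:speed} and~\ref{thm:efficiency}
address these questions when agents may have arbitrary additional information.
The history that an agent observes can then depend on her own signal, so the
usual recursion for the public belief is unavailable.

\citet{amf}, \citet{kllr} and \citet{chen} give qualitative conditions for
sequential learning with many states. We relate our results to theirs in
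\S\ref{sec:extensions}.

\bigskip

We set up the model in \S\ref{sec:model}. Finite groups are treated in
\S\ref{sec:finite}, and ordered agents in \S\ref{sec:ordered}. Extensions follow
in \S\ref{sec:extensions}, and open questions in \S\ref{sec:conclusion}. Proofs
not given in the text are in the appendix.

\section{The Model}\label{sec:model}

\paragraph{The canonical setting.}
We use the canonical setting of MMST, except that the set of agents may be
finite. The state $\theta\in\{0,1\}$ equals $\omega$ with probability
$\pi_\omega>0$. We write $\P_\omega$ and $\E_\omega$ for probability and
expectation given $\theta=\omega$. Under $\P_\omega$ the private signals
$\bar s=(s_i)_i$ are i.i.d.\ with law $\mu_\omega$, where $\mu_0\ne\mu_1$. An
independent non-atomic random variable $r$ is available for randomization. Each
agent chooses $a_i\in\{0,1\}$, and receives $1$ if $a_i=\theta$ and $0$ otherwise.

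\paragraph{Social learning equilibria.}
An SLE is a pair $(\bar\ell,\bar a)$ in which each $\ell_i$ is a function of
$(\bar s,r)$, and each $a_i$ is a function of $(\ell_i,s_i)$ that almost surely
maximizes $\P[\theta=a\mid\ell_i,s_i]$ over $a$. It is \emph{complete} (a CSLE)
if every $\ell_j$ determines all the actions. It is \emph{weakly ordered} if the
agents are $1,2,\ldots$ and $\ell_j$ determines $a_i$ whenever $i<j$.

\paragraph{Private signals.}
Let $p_i=\P[\theta=1\mid s_i]$ be the private belief, and define
\[
  \lambda_\omega(s_i)=\frac{\P[\theta\ne\omega\mid s_i]}{\P[\theta=\omega\mid s_i]},
  \qquad
  F_\omega(x)=\P_\omega[\lambda_\omega(s_i)\le x].
\]
For small $x$, $F_\omega(x)$ is the probability of a strong correct signal. We
say that signals are
\begin{itemize}
\item \emph{unbounded} if $F_\omega(x)>0$ for all $x>0$ and both $\omega$;
\item \emph{non-revealing} if $F_0(0)=F_1(0)=0$, that is, if $\mu_0$ and $\mu_1$
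  are mutually absolutely continuous;
\item \emph{regular} if they are unbounded and
  $\limsup_{x\to0}F_\omega(cx)/F_\omega(x)<1$ for all $c\in(0,1)$ and both
  $\omega$.
\end{itemize}
Regular signals are non-revealing. Gaussian signals are regular, as are signals
with $F_\omega(x)\sim Cx^k$ for some $C,k>0$.

\paragraph{Obedience.}
The next lemma expresses the obedience constraints of \citet{bm} in a form suited
to this setting.

\begin{lemma}\label{lem:obey}
In every SLE, almost surely,
\begin{equation}\label{eq:obey}
  \P[a_i\ne\theta\mid s_i]\le\P[\theta\ne\omega\mid s_i]
  \quad\text{for }\omega=0,1.
\end{equation}
In particular $\P_\omega[a_i\ne\omega\mid s_i]\le\lambda_\omega(s_i)$.
Conversely, if the $a_i$ are functions of $(\bar s,r)$ that satisfy
\eqref{eq:obey}, then setting $\ell_i=a_i$ gives an SLE.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:obey} minus the left side equals
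\[
  \P[a_i\ne\omega,\ \theta\ne\omega\mid s_i]-\P[a_i\ne\omega,\ \theta=\omega\mid s_i].
\]
So \eqref{eq:obey} says exactly that $a_i$ is optimal given $(a_i,s_i)$. This
gives the first and last claims. The second follows because the left side of
\eqref{eq:obey} is at least
$\P[\theta=\omega\mid s_i]\,\P_\omega[a_i\ne\omega\mid s_i]$.
\end{proof}

\paragraph{Error and dissent.}
In an SLE with $n$ agents let $a^*$ be the majority action, with ties resolved in
favor of $1$. The \emph{error} of the SLE is $\P[a^*\ne\theta]$, and its
\emph{dissent} is $\frac1n\sum_i\P[a_i\ne a^*]$. We let $W(n,\delta)$ be the
supremum of the error over SLEs with $n$ agents and dissent at most $\delta$.

\section{Herding and Information Aggregation in Finite Groups}\label{sec:finite}

\paragraph{An upper bound.}
Our first result does not assume that agents tend to agree, or that signals are
unbounded.

\begin{theorem}\label{thm:bound}
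Consider any $n$ agents in any SLE, a state $\omega$, and an event $E$ with
$\alpha=\P_\omega[E]>0$. Let $d=\frac1n\sum_i\P_\omega[E,\ a_i=\omega]$, where the
sum is over these agents. Then
\begin{equation}\label{eq:main}
  \int_0^1F_\omega(\alpha u)\,\min\Big\{\log\frac1u,\ t\Big\}\,du
  \ \le\ \frac1n\log\frac1\alpha+\frac{t\,d}{\alpha}
  \qquad\text{for all }t>0.
\end{equation}
\end{theorem}

For example, if $E$ is the event that all $n$ agents are wrong, then $d=0$, and
\[
  n\int_0^1F_\omega(\alpha u)\log\frac1u\,du\le\log\frac1\alpha .
\]
With unbounded signals the left side of \eqref{eq:main} is positive. Letting
$n\to\infty$ therefore gives the following.

\begin{corollary}\label{cor:infinite}
Consider an SLE with infinitely many agents and unbounded signals. If an event
$E$ satisfies $\liminf_n\frac1n\sum_{i\le n}\P[E,\ a_i=\theta]=0$, then $\P[E]=0$.
\end{corollary}

Theorem~2 of MMST is the case in which the actions converge in probability and
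$E$ is the event that their limit is wrong.

\paragraph{Concentration of Dependence.}
Let $\varphi(z)=z\log z-z+1$. This function is nonnegative and vanishes only at
$1$. For $z\le1$ it equals $\int_z^1\log(1/u)\,du$. The following lemma is a
standard consequence of the superadditivity of relative entropy
\citep[see, e.g.,][]{csiszar,raz}.

\begin{lemma}\label{lem:entropy}
If $X_1,X_2,\ldots$ are independent and $E$ is an event of probability
$\alpha>0$, then
\[
  \sum_i\E\Big[\varphi\Big(\frac{\P[E\mid X_i]}{\alpha}\Big)\Big]\le\log\frac1\alpha .
\]
\end{lemma}

To see how Theorem~\ref{thm:bound} follows, consider an agent whose signal has
$\lambda_\omega(s_i)<\alpha$. By Lemma~\ref{lem:obey}, given this signal she errs
in state $\omega$ with probability less than $\alpha$. So either her signal makes
$E$ less likely, or she is sometimes right when $E$ occurs. The two terms on the
right side of \eqref{eq:main} account for these two possibilities, and $t$ is the
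rate at which one is traded for the other.

\paragraph{The worst equilibrium.}
For real $n>0$ and $d\ge0$, let $\alpha_\omega(n,d)$ be the largest
$\alpha\in(0,1]$ that satisfies \eqref{eq:main}. It exists because both sides are
continuous in $\alpha$ and the left side is at most $1$. Define
\[
  \eps(n,\delta)=\sup\big\{\pi_0\alpha_0(n,d_0)+\pi_1\alpha_1(n,d_1)\ :\
  d_0,d_1\ge0,\ \pi_0d_0+\pi_1d_1\le\delta\big\}.
\]
This depends only on the prior and on the distribution of a single signal. It is
nonincreasing in $n$ and nondecreasing in $\delta$.

\begin{theorem}\label{thm:main}
Let signals be unbounded and non-revealing, and let $\eta\in(0,1)$. There are
$n_0$ and $\delta_0>0$ such that for all $n\ge n_0$ and $0\le\delta\le\delta_0$,
\[
  (1-\eta)\,\eps\big((1+\eta)n,\delta\big)\ \le\ W(n,\delta)\ \le\ \eps(n,\delta).
\]
The upper bound holds for all $n$ and $\delta$. As $n\to\infty$ and $\delta\to0$,
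at any relative rate, $\log W(n,\delta)\sim\log\eps(n,\delta)$. If signals are
regular, then
\[
  W(n,\delta)\sim\eps(n,\delta).
\]
\end{theorem}

The equilibria behind the lower bound can be described using a mediator who sees
all the signals. She usually recommends the action that they favor. Occasionally,
when the evidence is conclusive but unusually few agents hold a strong piece of
it, she recommends the opposite action. She exempts some of those few agents from
the false recommendation, and they become the dissenters. The probabilities are
chosen so that no agent gains by disobeying, whatever her signal.

For common signal distributions $\eps$ is easy to evaluate.

\begin{corollary}\label{cor:rates}
Let the prior be uniform, and let $n\to\infty$ and $\delta\to0$.
\begin{enumerate}
\item[(i)] If $F_0(x)=F_1(x)\sim Cx^k$ as $x\to0$, where $C,k>0$, then
\[
  W(n,0)\sim\Big(\frac{(k+1)^2}{Ck}\cdot\frac{\log n}{n}\Big)^{1/k}
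  \quad\text{and}\quad
  W(n,\delta)\asymp\Big(\frac{\log n}{n}\Big)^{1/k}+\delta^{1/(k+1)}.
\]
\item[(ii)] If $s_i$ is Gaussian with mean $m\theta$ and variance $1$, where
$m>0$, then
\[
  W(n,\delta)\sim\max\Big\{e^{-m\sqrt{2\log n}-m^2/2},\
  e^{-m\sqrt{2\log(1/\delta)}+m^2/2}\Big\},
\]
where the second term is zero if $\delta=0$.
\end{enumerate}
\end{corollary}

Uniform private beliefs have $F_\omega(x)=1-(1+x)^{-2}\sim2x$, which gives the
first example of the introduction.

\paragraph{Complete social learning equilibria.}
In a finite CSLE agents may disagree when they are indifferent. This does not
affect the bound, even if every disagreement is counted as a failure.

\begin{proposition}\label{prop:csle}
In every CSLE with $n$ agents, $\P[a_i\ne\theta\text{ for some }i]\le\eps(n,0)$.
For $\delta=0$, the lower bound of Theorem~\ref{thm:main} is achieved by a CSLE
in which, almost surely, all agents agree and none is indifferent.
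\end{proposition}

\citet{mst} assume that the agents' \emph{sets} of optimal actions are common
knowledge, and hence equal to a single set $L$. Breaking ties against $\omega$
and applying Theorem~\ref{thm:bound} gives
$\P_\omega[L\ne\{\omega\}]\le\alpha_\omega(n,0)$, and so
$\P[L\ne\{\theta\}]\le\eps(n,0)$. Our construction has no ties, so the lower bound
applies to their model too.

\section{The Speed of Learning in Weakly Ordered Equilibria}\label{sec:ordered}

MMST show that in a weakly ordered SLE with unbounded signals, almost surely only
finitely many agents err. We now quantify this. Let $e_n^*$ be the supremum of
$\P[a_n\ne\theta]$ over all weakly ordered SLEs.

\begin{theorem}\label{thm:speed}
If signals are regular, then $e_n^*\sim\eps(n,0)$.
\end{theorem}

Thus, with uniform private beliefs, the $n$th agent errs with probability at most
$(2+o(1))(\log n)/n$, and the constant $2$ cannot be lowered. The upper bound
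covers the final actions in any game in which each agent sees her predecessors'
final actions before taking her own. One such game is the overlapping generations
game that MMST use as their motivating example.

The proof considers a long stretch of predecessors of agent $n$. If they all
agree, she can copy them, and Theorem~\ref{thm:bound} bounds her error. If they do
not, then a rare event has occurred, and all later agents know it. We show that
these agents then remove all but a small fraction of the error on this event.

The same argument, together with a second construction, gives a result that needs
no regularity.

\begin{theorem}\label{thm:efficiency}
Let signals be unbounded. The expected number of agents who err is finite in
every weakly ordered SLE if and only if
\begin{equation}\label{eq:integral}
  \int_0^1\frac{\log(1/x)}{F_\omega(x)}\,dx<\infty\qquad\text{for }\omega=0,1.
\end{equation}
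In this case it is bounded uniformly over these SLEs.
\end{theorem}

The criterion of \citet{rv} for the classical sequential model is, in our
notation, \eqref{eq:integral} without the logarithm. The two criteria differ when
$F_\omega(x)\asymp x\log^b(1/x)$ with $1<b\le2$. For such signals, giving agents
information beyond their predecessors' actions can make the expected number of
mistakes infinite.

\section{Extensions}\label{sec:extensions}

\subsection{Heterogeneous signals}

The proof of Theorem~\ref{thm:bound} uses only conditional independence. If the
agents' signals have different distributions, the same proof gives
\eqref{eq:main} with $F_\omega$ replaced by the average of the corresponding
functions of the $n$ agents.

\subsection{Bounded signals, many states and many actions}

For infinite groups the tradeoff between error and dissent can be described
exactly. Let the state space $\Theta$ and the action set $A$ be finite, and let
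$u\colon A\times\Theta\to\mathbb R$ be the common utility. Assume that the prior
has full support, and that signals are conditionally i.i.d., with a different law
in each state. SLEs are defined as before, with agents maximizing expected
utility. The private belief $p_i$ now lies in $\Delta(\Theta)$.

A \emph{rule} is a map $\psi\colon\Theta\to\Delta(A)$. It is \emph{obedient at}
$p\in\Delta(\Theta)$ if
\[
  \sum_\omega p(\omega)\,\psi(a\mid\omega)\,\big(u(a,\omega)-u(b,\omega)\big)\ge0
  \quad\text{for all }a,b\in A.
\]
Writing $\|\cdot\|$ for total variation distance, define for each rule $\chi$
\[
  D(\chi)=\E\Big[\min_{\psi\text{ obedient at }p_i}\ \sum_\omega p_i(\omega)\,
  \big\|\chi(\cdot\mid\omega)-\psi(\cdot\mid\omega)\big\|\Big].
\]

\begin{proposition}\label{prop:general}
Let there be infinitely many agents. Over all SLEs, and all random actions $a^*$
whose law given $\theta$ is $\chi$, the minimum of $\liminf_i\P[a_i\ne a^*]$ is
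$D(\chi)$. Consequently, the following are equivalent.
\begin{enumerate}
\item[(i)] Whenever the actions of an SLE converge in probability, their limit is
  almost surely optimal given $\theta$.
\item[(ii)] Every rule that is almost surely obedient at $p_i$ chooses only
  optimal actions in each state.
\end{enumerate}
\end{proposition}

A rule that is almost surely obedient induces posteriors that are
\emph{stationary} in the sense of \citet{kllr}. So (ii) is a fixed-prior
counterpart of their criterion for sequential learning, which here governs every
form of communication.

In the canonical setting, if $\chi$ errs with probability $x_\omega$ in state
$\omega$, then the identity in the proof of Lemma~\ref{lem:obey} gives
\[
  D(\chi)=\E\Big[\big((1-p_i)x_0+p_ix_1-\min\{p_i,1-p_i\}\big)^+\Big].
\]
Suppose that the support of $p_i$ has convex hull $[\beta,1-\beta]$ and that
$D(\chi)=0$. Then $(1-p)x_0+px_1\le\beta$ at both endpoints, and hence at
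$p=\pi_1$. This recovers Proposition~4 of MMST, which says that a herd achieves
information diffusion in the sense of \citet{ls}.

\section{Conclusion}\label{sec:conclusion}

The worst-case error of a large herd is determined by its size, its dissent, and
the frequency of strong signals. We mention two questions that remain open.
First, our lower bounds use a mediator. Particular protocols may do much better,
and it would be interesting to know whether a natural decentralized one reaches
the worst case. Second, Theorem~\ref{thm:speed} assumes regular signals. Without
this assumption we do not know whether ordered agents can learn substantially
more slowly than unanimous ones.

\appendix

\section{Concentration of Dependence}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
It suffices to treat finitely many variables. Let $z_i=\P[E\mid X_i]/\alpha$. The
$z_i$ are independent and bounded, have mean $1$, and are almost surely positive
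on $E$. Moreover $\E[\varphi(z_i)]=\E[z_i\log z_i]=\E[\log z_i\mid E]$. By
Jensen's inequality,
\[
  \sum_i\E[\log z_i\mid E]\le\log\E\Big[\prod_iz_i\ \Big|\ E\Big]
  \le\log\frac{\E[\prod_iz_i]}{\alpha}=\log\frac1\alpha.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}

For all $z,v\ge0$ and $t>0$,
\begin{equation}\label{eq:pointwise}
  \int_0^1\mathbf 1_{\{v\le u\}}\min\Big\{\log\frac1u,\ t\Big\}\,du
  \le\varphi(z)+t\,(z-v)^+ .
\end{equation}
Indeed, the values $u\ge z$ contribute at most $\varphi(z)$, and the values
$v\le u<z$ contribute at most $t(z-v)^+$.

Let $z_i=\P_\omega[E\mid s_i]/\alpha$ and $v_i=\lambda_\omega(s_i)/\alpha$. By
Lemma~\ref{lem:obey},
\[
  \P_\omega[E\mid s_i]\le\lambda_\omega(s_i)+\P_\omega[E,\ a_i=\omega\mid s_i],
\]
and so $\E_\omega[(z_i-v_i)^+]\le\P_\omega[E,\ a_i=\omega]/\alpha$. Apply
\eqref{eq:pointwise} to $(z_i,v_i)$ and take expectations. Since
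$\P_\omega[v_i\le u]=F_\omega(\alpha u)$, the left side of \eqref{eq:main} is at
most
\[
  \E_\omega[\varphi(z_i)]+\frac t\alpha\,\P_\omega[E,\ a_i=\omega].
\]
Averaging over $i$ and applying Lemma~\ref{lem:entropy} under $\P_\omega$ gives
\eqref{eq:main}.\qed

\section{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:csle}}

We first record some properties of the bound.

\begin{lemma}\label{lem:alpha}
Let signals be unbounded. Fix $\omega$ and omit it from the notation. For small
$d\ge0$ define $y=y(d)\in[0,1)$ by $\int_0^yF(x)\,dx=d$, and write
$\alpha=\alpha(n,d)$.
\begin{enumerate}
\item[(a)] $\alpha\to0$ as $n\to\infty$ and $d\to0$.
\item[(b)] We have $y\le\alpha$, $d\le\alpha F(\alpha)$, and
\begin{equation}\label{eq:budget}
  \int_{y/\alpha}^1F(\alpha u)\log\frac1u\,du\le\frac1n\log\frac1\alpha .
\end{equation}
Hence for each $c\in(0,1)$, either $c\alpha<y$ or
$\varphi(c)F(c\alpha)\le\frac1n\log\frac1\alpha$.
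\item[(c)] If $F(0)=0$ and $\gamma>0$, then $\alpha(n,0)\ge e^{-\gamma n}$ for all
  large $n$.
\item[(d)] $\alpha((1+\eta)n,d)\ge\alpha^{1+\eta}$ for all $\eta>0$.
\item[(e)] If signals are regular, then for each $c\in(0,1)$ there is $K>1$ such
  that $\alpha(Kn,d)\ge c\alpha$ for all large $n$ and small $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:main} is positive, nondecreasing in $\alpha$, and at
most $F(\alpha)$. The right side is decreasing in $\alpha$.

(a) For $t=1$ and any fixed value of $\alpha$, the right side tends to zero. So
eventually \eqref{eq:main} fails at this value and at all larger ones.

(b) If $y>0$, the left side of \eqref{eq:main} evaluated at $y$ is at most
$t\int_0^1F(yu)\,du=td/y$. So $y\le\alpha$, and $d\le yF(y)\le\alpha F(\alpha)$.
If $0<y<\alpha$, take $t=\log(\alpha/y)$ in \eqref{eq:main}. The range
$u\le y/\alpha$ contributes exactly $td/\alpha$, and what remains is
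\eqref{eq:budget}. If $y=0$, let $t\to\infty$. If $y=\alpha$, then
\eqref{eq:budget} is trivial. For the last claim, restrict the integral to
$[c,1]$.

(c) For large $n$ we have $F(e^{-\gamma n})\le\gamma$, so $e^{-\gamma n}$
satisfies \eqref{eq:main}.

(d) Replacing $(\alpha,n)$ by $(\alpha^{1+\eta},(1+\eta)n)$ does not increase the
left side of \eqref{eq:main} and does not decrease the right side.

(e) Choose $K>1$ such that $F(cx)\le F(x)/K$ for all small $x$. By (a), we may
assume that this holds for all $x\le\alpha$. Replacing $(\alpha,n)$ by
$(c\alpha,Kn)$ then multiplies the left side of \eqref{eq:main} by at most $1/K$,
and the right side by at least $1/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, apply Theorem~\ref{thm:bound} in each state $\omega$ to
$E=\{a^*\ne\omega\}$. The resulting values $d_\omega$ satisfy
$\pi_0d_0+\pi_1d_1\le\delta$, and
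$\P_\omega[a^*\ne\omega]\le\alpha_\omega(n,d_\omega)$.

For the lower bound, fix $d_0,d_1\ge0$ with $\pi_0d_0+\pi_1d_1\le\delta$. Write
$\alpha_\omega=\alpha_\omega((1+\eta)n,d_\omega)$, and let
$y_\omega=y(d_\omega)$ be as in Lemma~\ref{lem:alpha}. Throughout, $n$ is large
and $\delta$ is small. All $o(1)$ terms refer to this limit and are uniform in
$(d_0,d_1)$. In particular $\alpha_\omega=o(1)$ and
$F_\omega(\alpha_\omega)=o(1)$.

\medskip\noindent\emph{Step 1: an event on which strong signals are scarce.}
We use a change of measure, as in the usual proof of large deviation lower
bounds. Let $U,U_1,\ldots,U_n$ be independent uniform variables on $[0,1]$,
generated from $r$. Fix $\omega$, and in this step drop it from $\alpha_\omega$,
$y_\omega$, $d_\omega$, $\lambda_\omega$ and $F_\omega$. Define
\[
  g(s)=\min\Big\{1,\ \frac{\max\{y,\lambda(s)\}}{\alpha}\Big\},\qquad
  Z=\E_\omega[g(s_i)],\qquad R=\prod_{j=1}^n\frac{g(s_j)}Z,
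\]
and let
\[
  E_\omega=\{U\le(1-\eta)\alpha R\}.
\]
Since $Z\ge1-F(\alpha)=1-o(1)$, we may assume that $Z\ge1-\eta^2$ and
$(1+\eta)Z\ge1+\eta/2$. The factors of $R$ are independent with mean $1$, so
\begin{equation}\label{eq:marginal}
  \P_\omega[E_\omega\mid s_i]\le\frac{(1-\eta)\alpha g(s_i)}{Z}
  \le\frac{\alpha g(s_i)}{1+\eta}\le\alpha .
\end{equation}
Call agent $i$ \emph{$\omega$-loyal} if $yU_i\le\lambda(s_i)$. If
$\lambda(s_i)\ge y$, she is always loyal, and $\alpha g(s_i)\le\lambda(s_i)$.
Otherwise she is loyal with probability $\lambda(s_i)/y$, and $\alpha g(s_i)=y$.
Since $\E_\omega[(y-\lambda(s_i))^+]=d$, it follows from \eqref{eq:marginal} that
\begin{equation}\label{eq:loyal}
  \P_\omega[E_\omega,\ i\text{ is $\omega$-loyal}\mid s_i]\le\frac{\lambda(s_i)}{1+\eta},
  \qquad
  \P_\omega[E_\omega,\ i\text{ is not $\omega$-loyal}]\le\frac d{1+\eta}.
\end{equation}

We next bound $\P_\omega[E_\omega]$ from below. Let $H=\log(1/\alpha)$. By
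Fubini's theorem and \eqref{eq:budget},
\[
  \E_\omega[\varphi(g)]=\int_{y/\alpha}^1F(\alpha u)\log\frac1u\,du\le\frac H{(1+\eta)n}.
\]
Let $Q$ be the probability measure with density $R$ with respect to $\P_\omega$.
Under $Q$ the signals are i.i.d., and
\[
  \E_Q[\log R]=n\,\frac{\E_\omega[\varphi(g)]-\varphi(Z)}Z\le\frac H{1+\eta/2}.
\]
The function $2\varphi(z)-z\log^2z$ vanishes at $1$ and has derivative
$-\log^2z$, so it is nonnegative on $(0,1]$. Therefore
\[
  \mathrm{Var}_Q(\log R)\le\frac nZ\,\E_\omega[g\log^2g]\le2H.
\]
By Chebyshev's inequality, $Q[\log R>H]\le18/(\eta^2H)=o(1)$. Hence
\begin{equation}\label{eq:mass}
  \P_\omega[E_\omega]\ge(1-\eta)\alpha\,\E_\omega\big[R\,\mathbf 1_{\{\alpha R\le1\}}\big]
  =(1-\eta)\alpha\,Q[\log R\le H]=(1-\eta-o(1))\,\alpha .
\end{equation}

\medskip\noindent\emph{Step 2: the actions.}
Let $\hat\theta$ be a most likely state given $\bar s$, and let
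$\Lambda_\omega=\P[\theta\ne\omega\mid\bar s]/\P[\theta=\omega\mid\bar s]$. Let
$\rho=\int\sqrt{d\mu_0\,d\mu_1}\in(0,1)$ be the Bhattacharyya coefficient. By
Bayes' rule,
\begin{equation}\label{eq:rho}
  \E_\omega\big[\sqrt{\Lambda_\omega}\mid s_i\big]=\sqrt{\lambda_\omega(s_i)}\,\rho^{n-1}.
\end{equation}
Let $B_\omega$ be the event that $E_\omega$ occurs, that $\Lambda_\omega\le\eta$,
and that no $\omega$-loyal agent $j$ has $\lambda_\omega(s_j)<\rho^n$. On
$B_\omega$ we have $\hat\theta=\omega$, so $B_0$ and $B_1$ are disjoint. Define
\[
  a_i=\begin{cases}
    1-\omega&\text{if $B_\omega$ occurs and $i$ is $\omega$-loyal},\\
    \hat\theta&\text{otherwise}.
  \end{cases}
\]
Let $a^\circ$ equal $1-\omega$ on $B_\omega$, and $\hat\theta$ outside
$B_0\cup B_1$.

By \eqref{eq:rho} and Markov's inequality,
$\P_\omega[\Lambda_\omega>\eta]=O(\rho^n)$. By \eqref{eq:loyal}, the last
requirement in the definition of $B_\omega$ removes from $E_\omega$ an event of
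$\P_\omega$-probability at most $n\rho^n$. Both quantities are
$o(\alpha_\omega)$ by Lemma~\ref{lem:alpha}(c). So \eqref{eq:mass} gives
\begin{equation}\label{eq:error}
  \P[a^\circ\ne\theta]\ge\sum_\omega\pi_\omega\P_\omega[B_\omega]
  \ge(1-\eta-o(1))\sum_\omega\pi_\omega\alpha_\omega .
\end{equation}

\medskip\noindent\emph{Step 3: equilibrium.}
We verify \eqref{eq:obey} for each $i$ and $\omega$. Suppose first that
$\lambda_\omega(s_i)<\rho^n$. Then $B_\omega$ cannot occur while $i$ is
$\omega$-loyal, so $a_i\in\{\omega,\hat\theta\}$. Given $(\bar s,r)$, the action
$a_i$ is therefore at least as likely to be correct as $\omega$, and
\eqref{eq:obey} follows.

Suppose now that $\lambda_\omega(s_i)\ge\rho^n$. Let
$q=\P[\theta\ne\omega\mid s_i]$, so that $(1-q)\lambda_\omega(s_i)=q$. By
\eqref{eq:rho},
\[
  \P[\hat\theta\ne\theta\mid s_i]=(1-q)\,\E_\omega\big[\min\{1,\Lambda_\omega\}\mid s_i\big]
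  \le(1-q)\sqrt{\lambda_\omega(s_i)}\,\rho^{n-1}\le q\,\rho^{n/2-1}.
\]
If $a_i\ne\theta=\hat\theta$, then $E_\theta$ occurs and $i$ is $\theta$-loyal.
Using \eqref{eq:loyal} in state $\omega$ and \eqref{eq:marginal} in state
$1-\omega$, we obtain
\[
  \P[a_i\ne\theta\mid s_i]\le q\Big(\rho^{n/2-1}+\frac1{1+\eta}+\alpha_{1-\omega}\Big)<q .
\]
By Lemma~\ref{lem:obey}, setting $\ell_i=a_i$ gives an SLE.

\medskip\noindent\emph{Step 4: dissent and error.}
We have $a_i\ne a^\circ$ only if, for some $\omega$, $B_\omega$ occurs and $i$ is
not $\omega$-loyal. This event is determined by $(\bar s,r)$, and on it
$\P[\theta=\omega\mid\bar s,r]\ge1/(1+\eta)$. So by \eqref{eq:loyal},
\[
  \P[a_i\ne a^\circ]\le(1+\eta)\sum_\omega\pi_\omega
  \P_\omega[E_\omega,\ i\text{ is not $\omega$-loyal}]
  \le\sum_\omega\pi_\omega d_\omega\le\delta .
\]
The majority action $a^*$ has no more dissenters than $a^\circ$, so the dissent of
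the SLE is at most $\delta$. If $a^*\ne a^\circ$, then at least half of the agents
differ from $a^\circ$. By Markov's inequality and Lemma~\ref{lem:alpha}(b), this
has probability at most
\[
  2\sum_\omega\pi_\omega d_\omega
  \le2\sum_\omega\pi_\omega\alpha_\omega F_\omega(\alpha_\omega)
  =o(1)\sum_\omega\pi_\omega\alpha_\omega .
\]
With \eqref{eq:error}, this gives
$\P[a^*\ne\theta]\ge(1-2\eta)\sum_\omega\pi_\omega\alpha_\omega$. Taking the
supremum over $(d_0,d_1)$ yields
$W(n,\delta)\ge(1-2\eta)\eps((1+\eta)n,\delta)$. The stated lower bound follows by
applying this with $\eta/2$, since $\eps$ is nonincreasing in $n$.

\medskip\noindent\emph{Step 5: asymptotics.}
By Lemma~\ref{lem:alpha}(d) and Jensen's inequality,
$\eps((1+\eta)n,\delta)\ge\eps(n,\delta)^{1+\eta}$. Since $\eps(n,\delta)\to0$ and
$\eta$ is arbitrary, $\log W\sim\log\eps$. If signals are regular and $c<1$, then
by Lemma~\ref{lem:alpha}(e), for every small enough $\eta$ we eventually have
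$\eps((1+\eta)n,\delta)\ge c\,\eps(n,\delta)$. Hence $W\sim\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:csle}]
In a CSLE disagreement implies indifference. This is Lemma~2 of MMST, whose
argument we recall. Let $q_i=\P[\theta=1\mid\ell_i,s_i]$. Then
$\E[q_i\mid\bar a]=\P[\theta=1\mid\bar a]$ for every $i$. Also $q_i\ge1/2$ when
$a_i=1$, and $q_i\le1/2$ when $a_i=0$. When both actions are taken, this forces
$\P[\theta=1\mid\bar a]=1/2$, and then $q_i=1/2$ for all $i$.

So if all agents switch to $1-\omega$ whenever there is disagreement, the result
is again an SLE. In it, all agents choose $1-\omega$ whenever some agent
originally did. Theorem~\ref{thm:bound} with $d=0$ gives
$\P_\omega[a_i\ne\omega\text{ for some }i]\le\alpha_\omega(n,0)$, which proves the
first claim.

When $\delta=0$, all agents in the construction above are loyal. So
$\ell_i=a_i=a^\circ$ for all $i$, and the SLE is complete. To exclude indifference
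we need \eqref{eq:obey} to be strict. This was shown in the second case of Step~3.
In the first case, since signals are unbounded, with positive probability given
$s_i$ some other agent $j$ has $\lambda_{1-\omega}(s_j)<\rho^n$ and
$\Lambda_\omega>1$. Then neither $B_0$ nor $B_1$ occurs, so $a_i=1-\omega$. Given
$\bar s$, this action is strictly better than $\omega$, and so \eqref{eq:obey} is
strict.
\end{proof}

\section{Proof of Corollary~\ref{cor:rates}}

In both cases signals are regular, so $W\sim\eps$. The two states are symmetric,
so we omit $\omega$ and have
$\alpha(n,\delta)\le\eps(n,\delta)\le\alpha(n,2\delta)$.

(i) By continuity, $\alpha=\alpha(n,0)$ satisfies \eqref{eq:budget} with equality
and with $y=0$. Since $\int_0^1u^k\log(1/u)\,du=(k+1)^{-2}$, we get
\[
  \frac{C\alpha^k}{(k+1)^2}\sim\frac1n\log\frac1\alpha.
\]
Thus $\log(1/\alpha)\sim(\log n)/k$, and the first claim follows. For the second,
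$\alpha(n,d)\ge\max\{\alpha(n,0),y(d)\}$, and $y(d)\asymp d^{1/(k+1)}$.
Lemma~\ref{lem:alpha}(b) with $c=1/2$ shows that either $\alpha(n,d)<2y(d)$ or
$\alpha(n,d)=O\big((\log n/n)^{1/k}\big)$.

(ii) Write $x=e^{-mz-m^2/2}$. Then $F(x)$ is the probability that a standard
Gaussian exceeds $z$. So $\log F(x)=-z^2/2+O(\log z)$ as $x\to0$, and
$F(cx)/F(x)\to0$ for each $c<1$.

Let $x_n$ solve $F(x)=\frac1n\log\frac1x$, and let $\alpha=\alpha(n,d)$. Since
$x_n$ satisfies \eqref{eq:main}, $\alpha\ge\max\{x_n,y(d)\}$. Fix $c<1$.
Eventually $F(c^2\alpha)\le\varphi(c)F(c\alpha)$. So by
Lemma~\ref{lem:alpha}(b), either $c\alpha<y(d)$ or $c^2\alpha\le x_n$. Hence
$\alpha\sim\max\{x_n,y(d)\}$.

At $x=x_n$ we have $z^2/2=\log n+O(\log z)$, so $z=\sqrt{2\log n}+o(1)$. At
$x=y(d)$ we have
\[
  (1-e^{-1/z})\,x\,F(xe^{-1/z})\le d\le xF(x).
\]
So $(z+m)^2/2=\log(1/d)+O(\log z)$, and $z=\sqrt{2\log(1/d)}-m+o(1)$. Replacing
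$d$ by $2d$ changes this by $o(1)$. Substituting the two values of $z$ gives the
claim.\qed

\section{Proof of Theorems~\ref{thm:speed} and~\ref{thm:efficiency}}

Fix unbounded signals and a weakly ordered SLE. Write $e_n=\P[a_n\ne\theta]$ and
$\eps(n)=\eps(n,0)$. If $i<j$ and $B\in\sigma(a_1,\ldots,a_{j-1})$, then agent $j$
could copy agent $i$ on $B$. Hence
\begin{equation}\label{eq:imitate}
  \P[a_j\ne\theta,\ B]\le\P[a_i\ne\theta,\ B].
\end{equation}
In particular $e_n$ is nonincreasing.

The next lemma adapts the improvement principle of \citet{bf} and \citet{adlo}. An
agent's signal need not be conditionally independent of the history, so we apply
the principle to blocks of agents.

\begin{lemma}\label{lem:blocks}
For every $\kappa\in(0,1)$ there are $C,c>0$, not depending on the SLE, such that
for all $m,l\ge1$ and all $B\in\sigma(a_1,\ldots,a_m)$,
\[
  \P[a_{m+l}\ne\theta,\ B]\le\kappa\,\P[B]+Ce^{-cl}.
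\]
\end{lemma}

\begin{proof}
Let $T_\omega=\{s:\lambda_\omega(s)\le\kappa\pi_{1-\omega}/(16\pi_\omega)\}$ and
$f_\omega=\mu_\omega(T_\omega)>0$. By Bayes' rule,
$\mu_{1-\omega}(T_\omega)\le\kappa f_\omega/16$. In a block of $M$ agents, let
$X_\omega$ be the fraction whose signals lie in $T_\omega$. By Hoeffding's
inequality there is $c'>0$ such that, for both $\omega$,
\[
  \P_\omega[X_\omega<f_\omega/2]\le e^{-c'M}
  \quad\text{and}\quad
  \P_{1-\omega}[X_\omega>\kappa f_\omega/8]\le e^{-c'M}.
\]

Let $b=\P[B]$ and $w_j=\P[a_j\ne\theta,\ B]$. By \eqref{eq:imitate}, $w_j$ is
nonincreasing for $j\ge m$. Suppose that $j\ge m$ and $w_j>\kappa b$. Then for
some $\omega$ the event $E=B\cap\{a_j\ne\omega\}$ satisfies
$\P[E,\ \theta=\omega]\ge\kappa b/2$.

Each agent $i$ in the block $j+1,\ldots,j+M$ has the following strategy available
on $B$: choose $\omega$ if $s_i\in T_\omega$, and otherwise copy $j$. Therefore
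\[
  w_{j+M}\le w_i\le w_j-\P[E,\ s_i\in T_\omega,\ \theta=\omega]
  +\P[E,\ s_i\in T_\omega,\ \theta\ne\omega].
\]
Averaging over the block gives
\begin{align*}
  w_j-w_{j+M}
  &\ge\E\big[X_\omega\mathbf 1_{E\cap\{\theta=\omega\}}\big]
      -\E\big[X_\omega\mathbf 1_{E\cap\{\theta\ne\omega\}}\big]\\
  &\ge\frac{f_\omega}2\cdot\frac{\kappa b}2-\frac{\kappa f_\omega}8\,b-2e^{-c'M}
  \ \ge\ \frac bJ-2e^{-c'M},
\end{align*}
where $J=\lceil8/(\kappa\min\{f_0,f_1\})\rceil$.

Let $l\ge J$ and $M=\lfloor l/J\rfloor$. If $w_{m+l}>\kappa b$, this estimate
applies to each of the $J$ consecutive blocks that follow agent $m$. Since
$w_m\le b$, summing gives $w_{m+l}\le2Je^{-c'M}$. This proves the lemma for
$l\ge J$. Smaller values of $l$ are covered by increasing $C$.
\end{proof}

\begin{lemma}\label{lem:recursion}
For every $\kappa\in(0,1)$ there are $C,c>0$, not depending on the SLE, such that
for all $m,k,l\ge1$,
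\begin{equation}\label{eq:recursion}
  e_{m+k+l}\le\eps(k)+\kappa\,e_m+Ce^{-cl}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the event that $a_m,\ldots,a_{m+k}$ are not all equal. It is the
disjoint union of the events $S_j$, for $m<j\le m+k$, that $j$ is the first agent
after $m$ with $a_j\ne a_m$. Agent $j$ knows whether $S_j$ occurred, so
\[
  \P[a_m\ne\theta,\ S_j]=\P[a_j=\theta,\ S_j]\ge\tfrac12\P[S_j].
\]
Summing over $j$ gives $\P[B]\le2e_m$. By Lemma~\ref{lem:blocks}, applied with
$\kappa/2$ and with $m+k$ in place of $m$,
\[
  \P[a_{m+k+l}\ne\theta,\ B]\le\kappa e_m+Ce^{-cl}.
\]
By \eqref{eq:imitate}, $\P[a_{m+k+l}\ne\theta,\ B^c]\le\P[a_m\ne\theta,\ B^c]$.
The latter is the probability that agents $m,\ldots,m+k$ are all wrong. By
Theorem~\ref{thm:bound}, it is at most $\eps(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
For the lower bound, let the first $n$ agents play the CSLE of
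Proposition~\ref{prop:csle}, and let all later agents observe $(\bar s,r)$ and
best respond. This SLE is weakly ordered. By Step~5 of the proof of
Theorem~\ref{thm:main}, it follows that $\liminf_ne^*_n/\eps(n)\ge1$.

For the upper bound, let $h_n=e_n^*/\eps(n)$. Note that \eqref{eq:recursion} also
holds with $e^*$ in place of $e$. Iterating Lemma~\ref{lem:alpha}(e) shows that
for each $K>1$ there is $A_K\ge1$ such that $\eps(n/K)\le A_K\eps(n)$ for large
$n$. By Lemma~\ref{lem:alpha}(c), terms that are exponentially small in $n$ are
$o(\eps(n))$.

First apply \eqref{eq:recursion} with $m=k=l=\lfloor n/3\rfloor$ and
$\kappa=1/(2A_4)$. For large $n$ this gives
$h_n\le2A_4+\frac12h_{\lfloor n/3\rfloor}$. By induction, $\bar h=\sup_nh_n$ is
finite.

Next fix $\xi\in(0,1/2)$ and $\kappa\in(0,1)$, and apply \eqref{eq:recursion} with
$m=l=\lfloor\xi n\rfloor$ and $k=n-2m$. This gives
\[
  \limsup_nh_n\le\limsup_n\frac{\eps((1-2\xi)n)}{\eps(n)}+\kappa\,\bar h\,A_{2/\xi}.
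\]
Let $\kappa\to0$, and then $\xi\to0$. By Lemma~\ref{lem:alpha}(e), the right side
tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficiency}]
Assume \eqref{eq:integral}. By Lemma~\ref{lem:alpha}(b),
$\alpha_\omega(n,0)\ge x$ implies $n\,\varphi(1/2)F_\omega(x/2)\le\log(1/x)$.
Therefore
\[
  \sum_n\alpha_\omega(n,0)=\int_0^1\big|\{n\ge1:\alpha_\omega(n,0)\ge x\}\big|\,dx
  \le\int_0^1\frac{\log(1/x)}{\varphi(1/2)F_\omega(x/2)}\,dx<\infty,
\]
and so $\sum_n\eps(n)<\infty$. Since $e_n$ is nonincreasing,
\eqref{eq:recursion} with $m=k=l=n$ and $\kappa=1/6$ gives
\[
  \sum_{n\le N}e_n\le2+3\sum_{n\le N}e_{3n}
  \le2+3\sum_{n}\big(\eps(n)+Ce^{-cn}\big)+\frac12\sum_{n\le N}e_n .
\]
Hence $\sum_ne_n$ is bounded by a constant that does not depend on the SLE.

Conversely, suppose that the integral diverges for $\omega=0$, say, and write
$F=F_0$. Then $F(x)\to0$ as $x\to0$. Let $x_k=2^{-k}$, where $k$ ranges over the
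integers $k\ge3$ with $F(4x_k)\le1/2$, and let
\[
  n_k=\Big\lfloor\frac{\log(1/x_k)}{2F(4x_k)}\Big\rfloor .
\]
The integral of $\log(1/x)/F(x)$ over $[4x_k,8x_k]$ is at most
$4x_k\log(1/x_k)/F(4x_k)$. So $\sum_kx_kn_k=\infty$.

Since $1-f\ge e^{-2f}$ for $f\in[0,1/2]$, we have $(1-F(4x_k))^{n_k}\ge x_k$. Let
$U$ be uniform on $[0,1]$ and generated from $r$, and define
\[
  G_k=\big\{\lambda_0(s_j)>4x_k\text{ for all }j\le n_k\big\}\cap
  \big\{U\le x_k(1-F(4x_k))^{-n_k}\big\}.
\]
Then $\P_0[G_k]=x_k$, and for $i\le n_k$,
\[
  \P_0[G_k\mid s_i]\le2x_k\,\mathbf 1_{\{4x_k<\lambda_0(s_i)\}}.
\]

There are infinitely many agents, so by the law of large numbers $\theta$ is
almost surely a function of $\bar s$. Let $a_i=1$ if $\theta=1$, or if $G_k$
occurs for some $k$ with $n_k\ge i$. Otherwise let $a_i=0$. Summing a geometric
series gives $\P_0[a_i=1\mid s_i]\le\lambda_0(s_i)$. Nobody errs in state $1$, so
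\[
  \P[a_i\ne\theta\mid s_i]=(1-p_i)\,\P_0[a_i=1\mid s_i]\le\min\{p_i,1-p_i\}.
\]
By Lemma~\ref{lem:obey}, $a_i$ is optimal given $(a_i,s_i)$.

Now let $\ell_i=(a_1,\ldots,a_i)$. If $a_i=1$, then all earlier actions equal $1$,
so they carry no further information. If $a_i=0$, then $\theta=0$. Hence
$(\bar\ell,\bar a)$ is a weakly ordered SLE. Finally,
\[
  \P_0[a_i=1]\ge\max_{k:\,n_k\ge i}x_k\ge\frac12\sum_{k:\,n_k\ge i}x_k ,
\]
and so $\sum_ie_i\ge\frac{\pi_0}2\sum_kx_kn_k=\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:general}}

Fix an SLE and an action $a^*$ whose law given $\theta$ is $\chi$. Define the
random rules
\[
  \psi_i(a\mid\omega)=\P_\omega[a_i=a\mid s_i]
  \quad\text{and}\quad
  \chi_i(a\mid\omega)=\P_\omega[a^*=a\mid s_i].
\]
By the equilibrium condition, $\psi_i$ is almost surely obedient at $p_i$. Given
$\theta$ and $s_i$, the probability that $a_i\ne a^*$ is at least the total
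variation distance between their conditional laws. So by the triangle inequality,
\[
  \P[a_i\ne a^*]\ge D(\chi)-\sum_\omega\P[\theta=\omega]\,
  \E_\omega\big\|\chi_i(\cdot\mid\omega)-\chi(\cdot\mid\omega)\big\|.
\]
If $\chi(a\mid\omega)>0$, then Lemma~\ref{lem:entropy}, applied under $\P_\omega$
to $\{a^*=a\}$, shows that $\chi_i(a\mid\omega)\to\chi(a\mid\omega)$ in
$\P_\omega$-probability. If $\chi(a\mid\omega)=0$, this is trivial. So the sum
tends to zero, and $\liminf_i\P[a_i\ne a^*]\ge D(\chi)$.

For the converse, note that the set of rules obedient at $p$ is nonempty and
compact, and has a closed graph as a function of $p$. The objective in the
definition of $D$ is continuous. So there is a measurable choice $\psi^p$ of a
minimizer. As before, $\theta$ is almost surely a function of $\bar s$. Use $r$ to
draw $a^*$ from $\chi(\cdot\mid\theta)$, independently of the signals given
$\theta$. Then draw each $a_i$ so that, given $(\theta,s_i)$, the pair $(a^*,a_i)$
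is a maximal coupling of $\chi(\cdot\mid\theta)$ and
$\psi^{p_i}(\cdot\mid\theta)$. By obedience, setting $\ell_i=a_i$ gives an SLE, and
$\P[a_i\ne a^*]=D(\chi)$ for every $i$.

It follows that $\chi$ is the conditional law of a limit in probability of
equilibrium actions if and only if $D(\chi)=0$. Obedience at $p$ depends only on
the states in the support of $p$, so $D(\chi)=0$ if and only if $\chi$ is almost
surely obedient at $p_i$. This gives the equivalence of (i) and (ii).\qed

\end{document}
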